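\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Resolutions as directed colimits: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski proved that, over a countably coherent ring, acyclic complexes with terms in suitable classes are directed colimits of such complexes with countably presentable terms. In particular, modules of flat dimension at most~$m$ are directed colimits of countably presentable ones. We give a short elementary proof of his theorem, for all the cardinals for which it was stated. It takes place in a single directed diagram and uses no limit theorems for accessible categories. With one more lemma, the same proof applies to F-totally acyclic complexes, with no need for a dualizing complex. It follows at once that Gorenstein-flat modules over a countably coherent ring are directed colimits of countably presentable ones.
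\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

By the theorem of Govorov and Lazard~\cite{Gov,Laz}, finitely generated free modules suffice to build every flat module as a directed colimit. The analogous statement with finitely presentable modules of flat dimension at most~$1$ is false, even for commutative Noetherian rings~\cite[Example~8.5]{BH}. Positselski~\cite{Pres} found that countably presentable modules do suffice. Over a right countably coherent ring, every right module of flat dimension at most~$m$ is an $\aleph_1$-directed colimit of countably presentable modules of flat dimension at most~$m$.

This is one case of his theorem on acyclic complexes with prescribed terms, which is \cite[Theorem~4.2]{Pres} in the countable setting and \cite[Proposition~4.1]{Pres} in general. The purpose of this paper is to give a simpler proof of the general statement (Theorem~\ref{main-thm}). The countable version and its applications to flat resolutions and coresolutions are Corollaries~\ref{lim-cor}, \ref{flat-dim-cor}, and~\ref{cores-cor}.

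The proof in~\cite{Pres} starts from the accessibility of the category of epimorphisms of modules. It passes to short exact sequences, glues these into acyclic complexes by an isomorpher, and prescribes the terms by a pseudopullback. The last two steps rely on the Pseudopullback Theorem~\cite[Proposition~3.1]{CR}, \cite[Theorem~2.2]{RR}, which goes back to Ulmer~\cite{Ulm}. That theorem has to reconcile separate approximations of one object by constructing an isomorphism between them.

How can this be avoided? We write the given complex as a colimit of small complexes $X_i$ on which no conditions are imposed. Each required property then becomes a property of transition morphisms. For $j$ large enough, the morphism $X_i\rarrow X_j$ is zero on cohomology, and each of its components factors through a module of the prescribed class. These properties persist as $j$ grows, so they can be arranged simultaneously. The colimit of a chain of such morphisms is a small complex of the required kind, and the theorem follows.

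A further condition is easy to add to this argument. We show in Theorem~\ref{total-thm} that F-totally acyclic complexes of flat modules form an $\aleph_1$-accessible category over \emph{every} right countably coherent ring. In~\cite[Theorems~8.3 and~9.2]{Pres} this was obtained for rings with a suitable dualizing complex and for commutative Noetherian rings with countable spectrum. We are not aware of an earlier proof without such assumptions.

Taking cocycles shows that Gorenstein-flat modules are $\aleph_1$-directed colimits of countably presentable ones. The proof of this in~\cite[Theorem~10.2]{Pres} combines the Pseudopullback Theorem, the Hill lemma, and the structure theorems~\cite[Theorems~4.9 and~4.11]{SS} of \v Saroch and \v S\v tov\'\i\v cek. Ours uses none of them. We quote~\cite{SS} only for the supplementary assertion that the \emph{category} of Gorenstein-flat modules is accessible, which requires closure under directed colimits. The totally acyclic complexes of injectives studied in \cite[Sections~13--16]{Pres} are not considered here.

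The individual devices that we use are known. Lemmas~\ref{interleaving} and~\ref{criterion} are forms of Lenzing's criterion~\cite[Proposition~2.1]{Len}. Chains of length $\lambda<\kappa$ are the mechanism behind~\cite{Ulm,CR}. Our chain is closest to the one used for equifiers in~\cite[Section~3]{Pacc}, and related constructions appear in~\cite[Section~1]{SS} and~\cite[Section~4]{PS}. Testing against a product of counterexamples, as in Lemma~\ref{product-lemma}, is familiar from the theory of Mittag-Leffler modules~\cite[Section~II.2]{RG}. Our contribution is to notice that these devices, applied to one diagram, make the rest of the machinery unnecessary.

Section~\ref{prelim-secn} contains three elementary lemmas, and the main theorem is proved in Section~\ref{main-secn}. Sections~\ref{flat-secn}--\ref{summand-secn} contain the applications and complements.

\Section{Preliminaries on Directed Colimits} \label{prelim-secn}

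Let $R$ be an associative unital ring and $\kappa$ an infinite regular cardinal. Modules are right $R$-modules unless stated otherwise, and classes of modules are closed under isomorphisms. A poset is \emph{$\kappa$-directed} if any fewer than~$\kappa$ of its elements have an upper bound. For a class $\sU$ of modules or complexes, $\varinjlim_{(\kappa)}\sU$ is the class of $\kappa$-directed colimits of objects of~$\sU$. We omit the subscript when $\kappa=\aleph_0$.

A module $M$ is \emph{$\kappa$-presentable} if it has a presentation with fewer than~$\kappa$ generators and relations; equivalently, if $\Hom_R(M,{-})$ preserves $\kappa$-directed colimits. Every module is a $\kappa$-directed colimit of such modules. They are closed under direct summands and under colimits of diagrams of size less than~$\kappa$ (see~\cite[Chapter~1]{AR}).

The ring $R$ is \emph{right $<\kappa$-coherent} if every submodule with fewer than~$\kappa$ generators in a $\kappa$-presentable module is $\kappa$-presentable.\footnote{It suffices that finitely generated right ideals be $\kappa$-presentable. Indeed, directed unions, extensions, and induction on~$k$ then give the property for submodules with fewer than~$\kappa$ generators in $R^k$, and hence in any free module. A submodule as in the definition is a quotient of one such module by another.} By Schanuel's lemma, the kernel of a morphism between $\kappa$-presentable modules then has fewer than~$\kappa$ generators, and so is $\kappa$-presentable. For $\kappa=\aleph_1$ we say \emph{countably presentable} and \emph{countably coherent}.

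\begin{lem} \label{interleaving}
Let $X$ be the colimit of a $\kappa$-directed diagram $(X_i)_{i\in I}$ of modules or complexes. Suppose that for every~$i$ there is $j\ge i$ such that $X_i\rarrow X_j$ factors through an object of a class\/~$\sU$. Then $X\in\varinjlim_{(\kappa)}\sU$. If $I$ is a limit ordinal and one can always take $j=i+1$, then $X$ is the colimit of an $I$-indexed chain of objects of\/~$\sU$.
\end{lem}

\begin{proof}
If $I$ has a greatest element, replace it by $I\times\kappa$. We can then choose indices $t(i)>i$ and factorizations $X_i\rarrow U_i\rarrow X_{t(i)}$ of the transition morphisms, with $U_i\in\sU$. Put $i\prec j$ if $t(i)\le j$. This is a $\kappa$-directed strict partial order on~$I$, and it is the original order when $t(i)=i+1$. The compositions
$$
 U_i\rarrow X_{t(i)}\rarrow X_j\rarrow U_j \qquad (i\prec j)
$$
form a diagram, with a cocone $U_i\rarrow X_{t(i)}\rarrow X$. Every element of $X$ comes from some $X_i$, hence from~$U_i$. An element of $U_i$ that vanishes in $X$ vanishes in some $X_j$ with $j\ge t(i)$, hence in~$U_j$. So $X=\varinjlim U_i$.
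\end{proof}

\begin{lem} \label{criterion}
Let\/ $\sT$ be a class of $\kappa$-presentable modules, and let $M=\varinjlim M_i$ be a $\kappa$-directed colimit of $\kappa$-presentable modules. The following are equivalent:
\begin{enumerate}
\item $M\in\varinjlim_{(\kappa)}\sT$;
\item every morphism from a $\kappa$-presentable module to $M$ factors through a module of\/~$\sT$;
\item for every~$i$ there is $j\ge i$ such that $M_i\rarrow M_j$ factors through a module of\/~$\sT$.
\end{enumerate}
Hence $\varinjlim_{(\kappa)}\sT$ is closed under $\kappa$-directed colimits and direct summands, and its $\kappa$-presentable members are direct summands of modules of\/~$\sT$.
\end{lem}

\begin{proof}
Presentability gives (1)$\Rightarrow$(2), and Lemma~\ref{interleaving} gives (3)$\Rightarrow$(1). Assuming~(2), factor $M_i\rarrow M$ through $T\in\sT$ and lift $T\rarrow M$ to some $M_k$ with $k\ge i$. The two resulting morphisms $M_i\rarrow M_k$ agree in $M$, so they agree in some~$M_j$. This proves~(3). The last assertions follow from~(2).
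\end{proof}

For uncountable~$\kappa$, we use the word \emph{small} both for $\kappa$-presentable modules and for complexes of such modules. Complexes may be unbounded.

\begin{lem} \label{complexes}
Let $\kappa$ be uncountable. \par
\textup{(a)} Every complex is a $\kappa$-directed colimit of small complexes $X_i$, each of which is a directed colimit of fewer than~$\kappa$ complexes of finitely presentable modules. \par
\textup{(b)} Let\/ $\sC$ be a full subcategory of modules or of complexes, closed under $\kappa$-directed colimits. Suppose that every object of\/ $\sC$ is a $\kappa$-directed colimit of small objects of\/~$\sC$. Then\/ $\sC$ is $\kappa$-accessible, and its $\kappa$-presentable objects are exactly the small ones.
\end{lem}

\begin{proof}
(a) View the complex as a graded module over $R[d]/(d^2)$, and present it by homogeneous generators and relations. A subpresentation consists of some of the generators and some of the relations that involve only those generators. Let the $X_i$ be the complexes defined by the subpresentations of size less than~$\kappa$. Each $X_i$ is the colimit over its finite subpresentations, and these define complexes of finitely presentable modules.

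(b) For a small complex $T$, the group of morphisms $T\rarrow Y$ is the kernel of
$$
 \textstyle\prod_n\Hom_R(T^n,Y^n)\rarrow\prod_n\Hom_R(T^n,Y^{n+1}).
$$
It therefore preserves $\kappa$-directed colimits in~$Y$. So, for complexes as for modules, small objects of $\sC$ are $\kappa$-presentable in~$\sC$. They form a set up to isomorphism, so $\sC$ is $\kappa$-accessible by definition~\cite[Definition~2.1]{AR}. Conversely, a $\kappa$-presentable object of $\sC$ is a retract of a small one, hence small.
\end{proof}

\Section{Acyclic Complexes with Prescribed Terms} \label{main-secn}

The following theorem is \cite[Proposition~4.1]{Pres}. We write $Z^n$ for the module of cocycles of degree~$n$.

\begin{thm} \label{main-thm}
Let $\kappa$ be a regular cardinal, $\lambda<\kappa$ an infinite cardinal, and $R$ a right $<\kappa$-coherent ring. For each $n\in\boZ$, let\/ $\sT_n$ be a class of $\kappa$-presentable modules closed under direct summands, and assume that\/ $\sF_n=\varinjlim_{(\kappa)}\sT_n$ is closed under colimits of $\lambda$-indexed chains. Let\/ $\sC$ be the category of acyclic complexes $C$ with $C^n\in\sF_n$ for all~$n$.

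Then every $C\in\sC$ is a $\kappa$-directed colimit of acyclic complexes $T$ with $T^n\in\sT_n$ for all~$n$. The category\/ $\sC$ is $\kappa$-accessible, and these complexes $T$ are exactly its $\kappa$-presentable objects.
\end{thm}

\begin{proof}
Write $C=\varinjlim_{i\in I}X_i$ as in Lemma~\ref{complexes}(a). For every $i$ there is an index $s(i)\ge i$ such that, for all $n\in\boZ$,
\begin{itemize}
\item[(A)] the map $H^n(X_i)\rarrow H^n(X_{s(i)})$ is zero;
\item[(B)] the map $X_i^n\rarrow X_{s(i)}^n$ factors through a module of~$\sT_n$.
\end{itemize}
Indeed, $Z^n(X_i)$ has fewer than~$\kappa$ generators by coherence. Each of them becomes a coboundary in some $X_j$, because $C$ is acyclic. Lemma~\ref{criterion} provides an index for~(B) in each degree. Altogether fewer than~$\kappa$ indices occur, and we let $s(i)$ be an upper bound for them and for~$i$. Both properties persist if $s(i)$ is increased.

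Now fix~$i$. Put $i_0=i$, and for $0<\beta\le\lambda$ let $i_\beta$ be an upper bound of $\{s(i_\alpha)\mid\alpha<\beta\}$. Consider the complex
$$
 U=\varinjlim\nolimits_{\alpha<\lambda}X_{i_\alpha}.
$$
It is small since $\lambda<\kappa$, and it is acyclic by~(A). By~(B) and Lemma~\ref{interleaving}, the module $U^n$ is the colimit of a $\lambda$-indexed chain in~$\sT_n$. So $U^n$ is a small module in $\sF_n$, that is, $U^n\in\sT_n$ by Lemma~\ref{criterion}.

The transition morphism $X_i\rarrow X_{i_\lambda}$ factors through~$U$. As $i$ was arbitrary, Lemma~\ref{interleaving} proves the first assertion. The category $\sC$ is closed under $\kappa$-directed colimits by Lemma~\ref{criterion}, so Lemma~\ref{complexes}(b) proves the rest.
\end{proof}

For $\kappa=\aleph_1$, the next corollary is \cite[Theorem~4.2]{Pres}.

\begin{cor} \label{lim-cor}
Let $\kappa$ be an uncountable regular cardinal, $R$ a right $<\kappa$-coherent ring, and\/ $\sS_n$, $n\in\boZ$, sets of finitely presentable modules. Then the acyclic complexes $C$ with $C^n\in\varinjlim\sS_n$ for all~$n$ form a $\kappa$-accessible category, whose $\kappa$-presentable objects are its small objects. In particular, every such complex is a $\kappa$-directed colimit of small ones.
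\end{cor}

\begin{proof}
By Lemma~\ref{criterion} for the cardinal $\aleph_0$, the class $\varinjlim\sS_n$ is closed under directed colimits and direct summands. Let $\sT_n$ be the class of its small members. If $M=\varinjlim_{i\in I}S_i$ with $S_i\in\sS_n$, then $M$ is the colimit of the modules $\varinjlim_{i\in J}S_i\in\sT_n$, where $J$ runs over the directed subsets of $I$ of size less than~$\kappa$. These subsets form a $\kappa$-directed poset, since any subset can be made directed by adjoining upper bounds of pairs $\omega$~times. Thus $\varinjlim\sS_n=\varinjlim_{(\kappa)}\sT_n$, and Theorem~\ref{main-thm} applies with $\lambda=\aleph_0$.
\end{proof}

\Section{Flat Resolutions and Coresolutions} \label{flat-secn}

In this section $\kappa=\aleph_1$ and $R$ is right countably coherent. Three classes of the form $\varinjlim\sS$ will be used: the zero class, the class of all modules, and, by the Govorov--Lazard theorem, the class of flat modules. The two corollaries recover \cite[Theorems~5.1 and~6.1, Corollaries~5.2 and~6.2]{Pres}.

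\begin{cor} \label{flat-dim-cor}
For every $m\ge0$, the following categories are\/ $\aleph_1$-accessible: \par
\textup{(a)} the category of exact sequences\/ $0\to F_m\to\dotsb\to F_0$ of flat modules; \par
\textup{(b)} the category of modules of flat dimension at most~$m$. \par\noindent
In both cases the\/ $\aleph_1$-presentable objects are the small ones. In particular, every module of flat dimension at most~$m$ is an\/ $\aleph_1$-directed colimit of countably presentable modules of flat dimension at most~$m$.
\end{cor}

\begin{proof}
Appending the cokernel identifies the sequences in~(a) with the acyclic complexes $0\to F_m\to\dotsb\to F_0\to M\to0$ in which the $F_n$ are flat and $M$ is arbitrary. The module $M$ is small when the $F_n$ are. So (a) follows from Corollary~\ref{lim-cor}, and passing to cokernels gives the last assertion. Since Tor commutes with directed colimits, (b) follows from Lemma~\ref{complexes}(b).
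\end{proof}

A module is \emph{flatly coresolved} if it is the kernel of the first morphism in an exact sequence $F^0\to F^1\to\dotsb$ of flat modules.

\begin{cor} \label{cores-cor}
The category of exact sequences $F^0\to F^1\to\dotsb$ of flat modules is\/ $\aleph_1$-accessible, and its\/ $\aleph_1$-presentable objects are the small ones. Every flatly coresolved module is an\/ $\aleph_1$-directed colimit of countably presentable flatly coresolved modules.
\end{cor}

\begin{proof}
Apply Corollary~\ref{lim-cor} to the acyclic complexes $0\to M\to F^0\to F^1\to\dotsb$ with $M$ arbitrary and all $F^n$ flat. By coherence, $M$ is small when $F^0$ and $F^1$ are.
\end{proof}

\Section{F-Totally Acyclic Complexes and Gorenstein-Flat Modules} \label{total-secn}

An acyclic complex $C$ of flat modules is \emph{F-totally acyclic} if $C\ot_RE$ is acyclic for all injective left $R$-modules~$E$. The modules $Z^0(C)$ obtained from such complexes are called \emph{Gorenstein-flat}. The definition involves a proper class of modules $E$, but one index serves for all of them at once.

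\begin{lem} \label{product-lemma}
Let $\kappa$ be uncountable and $C=\varinjlim_{i\in I}X_i$ as in Lemma~\textup{\ref{complexes}(a)}. Assume that $C\ot_RE$ is acyclic for all injective~$E$. Then for every~$i$ there is $j\ge i$ such that $H^n(X_i\ot_RE)\rarrow H^n(X_j\ot_RE)$ is zero for all $n$ and all injective~$E$.
\end{lem}

\begin{proof}
The complex $X_i$ is a directed colimit of fewer than~$\kappa$ complexes $P$ of finitely presentable modules. Since $I$ is $\kappa$-directed, it suffices to fix $P$ and $n$ and find $j\ge i$ such that $H^n(P\ot_RE)\rarrow H^n(X_j\ot_RE)$ is zero for all injective~$E$.

Suppose there is no such~$j$. For each $j\ge i$, choose an injective module $E_j$ and a class $h_j\in H^n(P\ot_RE_j)$ with nonzero image in $H^n(X_j\ot_RE_j)$. The module $E=\prod_jE_j$ is injective. Tensoring with a finitely presentable module preserves products, so there is $h\in H^n(P\ot_RE)$ with components~$h_j$. Since $C\ot_RE$ is acyclic, $h$ vanishes in $H^n(X_j\ot_RE)$ for some $j\ge i$. Applying the projection $E\rarrow E_j$, we see that $h_j$ vanishes in $H^n(X_j\ot_RE_j)$, a contradiction.
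\end{proof}

\begin{thm} \label{total-thm}
Let $\kappa$ be an uncountable regular cardinal and $R$ a right $<\kappa$-coherent ring. Then every F-totally acyclic complex of flat modules is a $\kappa$-directed colimit of small F-totally acyclic complexes of flat modules. The category of F-totally acyclic complexes of flat modules is $\kappa$-accessible, and its $\kappa$-presentable objects are the small ones.
\end{thm}

\begin{proof}
Take $\lambda=\aleph_0$, and let every $\sT_n$ be the class of small flat modules. By the proof of Corollary~\ref{lim-cor}, every $\sF_n$ is the class of all flat modules. Follow the proof of Theorem~\ref{main-thm}, increasing $s(i)$ so that it also satisfies the conclusion of Lemma~\ref{product-lemma}. For injective $E$, the group $H^n(U\ot_RE)$ is then the colimit of a chain of zero maps. So the small acyclic complex of flat modules $U$ is F-totally acyclic, and Lemma~\ref{interleaving} gives the first assertion. Directed colimits preserve flatness and F-total acyclicity, so Lemma~\ref{complexes}(b) gives the second.
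\end{proof}

For $\kappa=\aleph_1$, the next corollary is \cite[Theorem~10.2]{Pres}.

\begin{cor} \label{gorenstein-cor}
Let $\kappa$ and $R$ be as in Theorem~\textup{\ref{total-thm}}. \par
\textup{(a)} Every Gorenstein-flat module is a $\kappa$-directed colimit of $\kappa$-presentable Gorenstein-flat modules. \par
\textup{(b)} The category of Gorenstein-flat modules is $\kappa$-accessible, and its $\kappa$-presentable objects are the small ones.
\end{cor}

\begin{proof}
For~(a), apply $Z^0$ to the colimit in Theorem~\ref{total-thm}. This functor preserves directed colimits, and it preserves smallness by coherence. For~(b), we quote from \cite[Corollary~4.12]{SS} that, over any ring, directed colimits of Gorenstein-flat modules are Gorenstein-flat. Now use (a) and Lemma~\ref{complexes}(b).
\end{proof}

\Section{Small Resolutions of Small Modules} \label{summand-secn}

In \cite[Corollaries~4.4, 6.3, 8.5, and~9.4]{Pres}, a small module with a resolution of a given kind is shown to be a direct summand of a module with a small resolution of that kind. The chain construction removes the need for a direct summand.

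\begin{prop} \label{summand-prop}
Let $C$ be an object of the category in Theorem~\textup{\ref{main-thm}} or Theorem~\textup{\ref{total-thm}}, and suppose that $M=Z^0(C)$ is small. Then there are a small object $U$ of the same category and a morphism $U\rarrow C$ inducing an isomorphism $Z^0(U)\simeq M$.
\end{prop}

\begin{proof}
In the notation of the proofs of these theorems, $M=\varinjlim_jZ^0(X_j)$. By coherence, the kernel of $Z^0(X_j)\rarrow M$ has fewer than~$\kappa$ generators. Increase every $s(j)$ so that this kernel vanishes in $X_{s(j)}$, and start the chain at an index $i$ for which $Z^0(X_i)\rarrow M$ is surjective. The map $Z^0(U)=\varinjlim_{\alpha<\lambda}Z^0(X_{i_\alpha})\rarrow M$ is then both injective and surjective.
\end{proof}

For Gorenstein-flat modules and $\kappa=\aleph_{m+1}$, the conclusion that $M$ has a small F-totally acyclic resolution also follows from a result of Stergiopoulou~\cite[Proposition~3.1]{St}. That result uses~\cite[Corollary~4.12]{SS} to construct the right half of the resolution over an arbitrary ring.

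\bigskip
\end{document}
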